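\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ep{\varepsilon}
\newcommand\epb{{\overline\varepsilon}}
\newcommand\ol{\overline}
\newcommand\id{\mathrm{id}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{A Short Proof of the Classification of Generic Unfoldings of Antiholomorphic Parabolic Points of Codimension~1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Godin and Rousseau showed that a generic unfolding of an antiholomorphic parabolic point of codimension~1 is determined, up to analytic conjugacy, by its weak modulus and also by its strong modulus. We give a proof in which conjugacies are built from the moduli only for negative values of the parameter, one value at a time. Analytic dependence on the parameter then follows from the implicit function theorem, which places all the conjugacies near a given one in a holomorphic family with two parameters. The proof also shows that it is enough to compare the moduli along one sequence of negative values tending to~$0$.
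\end{abstract}

{\footnotesize\noindent\textbf{Keywords} --- Antiholomorphic dynamics, parabolic point, unfolding, analytic conjugacy, implicit function theorem.\par
\noindent 2020 \textit{Mathematics Subject Classification}. 37F46, 37F44, 32H50.}

\section{Introduction}

This paper concerns the antiholomorphic germs
$$f_0(z)=\ol z+\tfrac12\ol z^2+O(\ol z^3)$$
and their generic unfoldings $f_\ep$, which depend on one real parameter. The double fixed point splits into two fixed points for $\ep>0$, and into an orbit of period~2 for $\ep<0$. We ask when two unfoldings are conjugate by a change of coordinate that depends analytically on $\ep$.

The question comes from the holomorphic theory. \'Ecalle \cite{E} and Voronin \cite{V} classified parabolic germs by the transition functions between their Fatou coordinates. Using the perturbed Fatou coordinates of Shishikura \cite{S}, Marde\v si\'c, Roussarie and Rousseau \cite{MRR} classified the generic unfoldings in codimension~1. Rib\'on \cite{Ri1} treated general unfoldings with one parameter.

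In the antiholomorphic case, Godin and Rousseau \cite{GR} attach two moduli to a generic unfolding. The \emph{weak modulus} records the transition functions for real $\ep$. The \emph{strong modulus} records them for complex $\ep$, in a sector of opening larger than $2\pi$. Their main result \cite[Theorem 7.4.1]{GR} says that each modulus is a complete invariant. Rousseau \cite{R} later treated codimension $k$, by reduction to the holomorphic classification.

The difficulty is that Fatou coordinates are in general not analytic at $\ep=0$. It is overcome in \cite{GR} by constructing a conjugacy for every $\ep$ in the sector, on domains that spiral into the fixed points, and then proving that its two determinations agree. In the holomorphic case, Rib\'on \cite[Corollary 7.1]{Ri2} found that conjugacies on a fixed disk for a sequence $\ep_n\to0$ already suffice. His proof rests on the multisummability of the unfolded invariants.

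We prove an antiholomorphic version of Rib\'on's statement (Theorem~\ref{th:rigid}) with neither Fatou coordinates nor summability. The starting point is that every point of a small circle around $0$ is sent inside the circle by $g=f_0\circ f_0$ or by $g^{-1}$. The values of a conjugacy on the circle are therefore determined by its values on a smaller disk. By Cauchy's formula, its Taylor coefficients of high order are determined by a contraction. Those of low order satisfy a triangular system with one free unknown. So the conjugacies form an analytic subset of $(\C^2,0)$, and the rest of the argument is about plane curves.

The classification (Theorem~\ref{th:main}) then requires a conjugacy only for single values $\ep<0$, where it is obtained on one vertical strip. No conjugacy has to be glued for positive or nonreal $\ep$, and no description of the spaces of orbits is needed.

Apart from textbook results, we quote only the basic theorem on Fatou coordinates of holomorphic families (Theorem~\ref{th:fatou}). It is needed to define the moduli, and \cite{GR} starts from it too. Sections~\ref{s:prep} and~\ref{s:fatou} are a condensed version of constructions in \cite{MRR,GR}; writing a map as a flow with variable time is a device used in \cite{Ri1}. Section~\ref{s:neg} combines the classical gluing of Fatou coordinates with an estimate of Shishikura. The new part is Section~\ref{s:dep}. It is a Lyapunov--Schmidt reduction, and its use of restriction to a smaller disk is modelled on the finiteness arguments of Cartan--Serre \cite{CS} and Douady \cite{D}.

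The sections come in the following order. After the definitions, we prepare the family in Section~\ref{s:prep} and define the moduli in Section~\ref{s:fatou}. In Section~\ref{s:neg} we construct a conjugacy for one negative value of the parameter. In Section~\ref{s:dep}, which depends only on Section~\ref{s:prel}, we obtain analytic dependence on the parameter. The classification is deduced in Section~\ref{s:class}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
\begin{itemize}
\item $T_C(Z)=Z+C$, and $D(a,r)$ is the open disk of center $a$ and radius $r$.
\item $[z^k]h$ is the coefficient of $z^k$ in the Taylor series of $h$ at $0$.
\item A \emph{holomorphic family} $h_t(z)$ is a germ at the origin of a holomorphic function of $(t,z)$.
\end{itemize}

\subsection{Generic Unfoldings}

\begin{deff}
An \emph{unfolding} is a convergent power series $f_\eta(z)$ in a real parameter $\eta$ and in $\ol z$, with $f_0(z)=\ol z+\frac12\ol z^2+O(\ol z^3)$. It is \emph{generic} if $\Re\partial_\eta f_\eta(0)\ne0$ at $\eta=0$. Two unfoldings are \emph{strongly equivalent} if
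$$h_\eta\circ f_{1,\eta}=f_{2,\beta(\eta)}\circ h_\eta\qquad\text{for small real }\eta,$$
where $\beta$ is a real analytic diffeomorphism of $(\R,0)$ and $h_\eta$ is a holomorphic family with $h_0(0)=0$ and $h_0'(0)\ne0$.
\end{deff}

We extend $f_\eta$ antiholomorphically to complex $\eta$ and put $g_\eta=f_{\ol\eta}\circ f_\eta$. This is a holomorphic family with $g_0(z)=z+z^2+O(z^3)$. Genericity means that $\partial_\eta g_\eta(0)\neq0$ at $\eta=0$.

\section{Preparation of the Family}\label{s:prep}

\subsection{A Model Flow}
The flow of the vector field $\dot z=z^2-\ep$ is
$$Y_\ep^s(z)=\frac{z-\ep\tau}{1-z\tau}=z+(z^2-\ep)\frac{\tau}{1-z\tau},\qquad \tau=\frac{\tanh(s\sqrt\ep)}{\sqrt\ep}.$$

\begin{lem}\label{l:flow}
A holomorphic family $k_\ep$ that fixes $\pm\sqrt\ep$ for small $\ep>0$ has the form $k_\ep(z)=Y_\ep^{s(\ep,z)}(z)$, where $s$ is holomorphic near $(0,0)$ and $s(0,0)=[z^2]k_0$.
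\end{lem}
\begin{proof}
We have $k_{z^2}(z)=z$ identically, so $k_\ep(z)=z+(z^2-\ep)q(\ep,z)$. Take $\tau=q/(1+zq)$ and $s=\operatorname{artanh}(\tau\sqrt\ep)/\sqrt\ep$, which is even in $\sqrt\ep$.
\end{proof}

\subsection{Canonical Parameter and Prepared Form}

\begin{deff}
An unfolding $f_\ep$ is \emph{prepared} if $g_\ep(z)=Y_\ep^{v(\ep,z)}(z)$, where $v$ is holomorphic and
\begin{equation}\label{e:prep}
1/v(\ep,z)\equiv1+b(\ep)z\pmod{z^2-\ep}.
\end{equation}
We call $\ep$ the \emph{canonical parameter} and $b$ the \emph{formal invariant}.
\end{deff}

The multipliers of $g_\ep$ at $\pm\sqrt\ep$ are $\lambda_\pm=\exp\big(\pm2\sqrt\ep\,v(\ep,\pm\sqrt\ep)\big)$, so \eqref{e:prep} amounts to
\begin{equation}\label{e:mult}
\frac1{\log\lambda_+}-\frac1{\log\lambda_-}=\frac1{\sqrt\ep},\qquad
\frac1{\log\lambda_+}+\frac1{\log\lambda_-}=b(\ep).
\end{equation}
These formulas define $\ep$ and $b$ in \cite{GR}, and the prepared forms used there satisfy our definition.

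\begin{prop}[Prepared Form]
Every generic unfolding is strongly equivalent to a prepared one, and $b(\ep)$ is real for real $\ep$.
\end{prop}
\begin{proof}
By Weierstrass preparation and a translation in $z$, the fixed points of $g_\eta$ are given by $z^2=\mu$, where $\mu(\eta)$ is a local holomorphic coordinate. By Lemma~\ref{l:flow} and Weierstrass division, $g=Y_\mu^v$ with $1/v\equiv A(\mu)+B(\mu)z$ modulo $z^2-\mu$, and $A(0)=1$. The substitution $z=Az'$, $\mu=A^2\ep$ multiplies $v$ by $A$. This gives \eqref{e:prep} with $b=B$.

For real $\eta$, the map $f_\eta$ permutes the fixed points of $g_\eta$ and replaces their multipliers by the complex conjugates. By \eqref{e:mult}, $\ep$ and $b$ are then real.
\end{proof}

For $\ep>0$ the multipliers are real and distinct, so $f_\ep$ fixes $\pm\sqrt\ep$. By Lemma~\ref{l:flow}, $\ol{f_\ep(z)}=Y_\ep^{w(\ep,z)}(z)$ with $w$ holomorphic and $w(0,0)=\frac12$.

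\section{Fatou Coordinates and Moduli}\label{s:fatou}

\subsection{Time Coordinate}
Let $f_\ep$ be prepared. We use the time $Z$ of the model flow:
$$z=p_\ep(Z)=-\sqrt\ep\coth(\sqrt\ep Z),\qquad p_0(Z)=-1/Z.$$
Thus $p_\ep'=p_\ep^2-\ep$ and $p_\ep(Z+s)=Y_\ep^s(p_\ep(Z))$. For $\ep\ne0$, $p_\ep$ is the universal covering of the sphere minus $\pm\sqrt\ep$. Its period is $\alpha=\pi i/\sqrt\ep$ and its poles are the points of $\alpha\Z$. Let $d(Z)$ be the distance from $Z$ to the poles. Since $|\sinh x|\ge\frac2\pi\operatorname{dist}(x,\pi i\Z)$, we have
\begin{equation}\label{e:decay}
|p_\ep(Z)^2-\ep|=\frac{|\ep|}{|\sinh(\sqrt\ep Z)|^2}\le\frac3{d(Z)^2}.
\end{equation}
The maps $g_\ep$ and $f_\ep$ lift to
$$G_\ep(Z)=Z+v(\ep,p_\ep(Z)),\qquad F_\ep(Z)=\ol{Z+w(\ep,p_\ep(Z))},$$
and $F_\epb\circ F_\ep=G_\ep$. The disks $\{d\le R\}$ are called the \emph{holes}. For large $R$ and small $\ep$, outside the holes, $G_\ep$ and $F_\ep$ are as close as we wish to $Z+1$ and $\ol Z+\frac12$.

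\subsection{Translation Domains}
Fix $\delta\in(0,\frac\pi2)$. The parameter runs over one of the sets
$$I=(-\rho,\rho),\qquad \Omega_\delta=\{0<|\ep|<\rho,\ -\pi+\delta<\arg\ep<3\pi-\delta\}.$$
The second lies in the universal covering of $\C^*$, where we put $\arg\epb=2\pi-\arg\ep$. A function of $\ep$ is \emph{regular} if it is analytic for $\ep\neq0$ and continuous up to $\ep=0$ (locally uniformly in $Z$, if it depends on $Z$). It is \emph{real} if $C(\epb)=\ol{C(\ep)}$.

Let $\theta=\frac\pi2$ on $I$ and $\theta=\frac14(3\pi-\arg\ep)$ on $\Omega_\delta$. The two choices agree when $\arg\ep=\pi$. The lines $\ell^\pm=e^{i\theta}(\R\pm2iR)$ avoid the holes and pass respectively to the left and to the right of $0$. The \emph{translation domain} $U_\ep^\pm$ is the union of the orbit segments of $G_\ep$ that avoid the holes and meet the strip between $\ell^\pm$ and $G_\ep(\ell^\pm)$.

We quote the following result on holomorphic families from \cite{S,MRR}; see also \cite[Section 2.3]{CR}.

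\begin{theo}[Fatou Coordinates]\label{th:fatou}
For every large $R$ there is $\rho>0$ such that the following holds on $I$ and on $\Omega_\delta$.
\begin{enumerate}
\item There are injective holomorphic maps $\Phi_\ep^\pm\colon U_\ep^\pm\to\C$ satisfying $\Phi_\ep^\pm\circ G_\ep=\Phi_\ep^\pm+1$. They are unique up to additive constants.
\item The families normalized by $\Phi_\ep^\pm(3iR)=0$ are regular.
\item On the component of $U_\ep^+\cap U_\ep^-$ containing $3iR$, we have $\Phi_\ep^-=\Psi_\ep\circ\Phi_\ep^+$, where the \emph{transition function} $\Psi_\ep$ commutes with $T_1$. For $\ep<0$ it is defined on an upper half-plane, and $\Psi_\ep(W)-W$ has a finite limit as $\Im W\to+\infty$.
\end{enumerate}
\end{theo}

We enlarge $R$ and reduce $\rho$ whenever necessary. Let us apply the uniqueness to $F_\ep$. This map conjugates $G_\ep$ to $G_\epb$ and stays at bounded distance from $\ol Z$. It therefore sends $U_\ep^\pm$, built with a larger $R$, into $U_\epb^\pm$. Hence $\ol{\Phi^\pm_\epb\circ F_\ep}=\Phi^\pm_\ep+K^\pm(\ep)$, with $K^\pm$ regular. Using this identity twice gives $K^\pm(\ep)+\ol{K^\pm(\epb)}=1$. After adding $K^\pm/2$ to $\Phi^\pm$, we get
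\begin{equation}\label{e:fatou}
\Phi^\pm_\epb\circ F_\ep=\ol{\Phi^\pm_\ep}+\tfrac12 .
\end{equation}
From now on, \emph{Fatou coordinates} are required to satisfy \eqref{e:fatou}.

\subsection{The Weak and the Strong Modulus}

\begin{deff}
Let $\Psi_\ep$ be the transition functions of regular families of Fatou coordinates, and let $[\Psi_\ep]$ be their class under
\begin{equation}\label{e:class}
\Psi_\ep\sim T_{C^-(\ep)}\circ\Psi_\ep\circ T_{-C^+(\ep)},\qquad C^\pm\text{ regular and real}.
\end{equation}
The triple $(\ep,b,[\Psi_\ep])$ is the \emph{weak modulus} when $\ep$ runs over $I$, and the \emph{strong modulus} when $\ep$ runs over $\Omega_\delta$. Both are germs at $\ep=0$.
\end{deff}

\begin{rem}
These are the moduli of \cite{GR}, where two conventions differ. First, the time used there has differential $(1+bz)\,dZ$, which is close to $dZ$. Its strips cut the same orbits and give the same Fatou coordinates, as functions of $z$. Second, the constant Fourier coefficient of $\Psi_\ep-\id$ is normalized there to $-i\pi b$. The operation \eqref{e:class} adds $C^--C^+$ to this coefficient. Between normalized families it thus forces $C^+=C^-$, which is the relation used in \cite{GR}.
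\end{rem}

\begin{prop}[Invariance]\label{p:inv}
Strongly equivalent prepared unfoldings have the same weak modulus and the same strong modulus, for any choice of regular Fatou coordinates.
\end{prop}
\begin{proof}
The conjugacy $h_\ep$ preserves multipliers. By \eqref{e:mult}, $\beta=\id$, $b_1=b_2$, and $h_\ep$ fixes $\pm\sqrt\ep$. By Lemma~\ref{l:flow}, it lifts to an injective map $H_\ep(Z)=Z+s(\ep,p_\ep(Z))$ at bounded distance from the identity. The relation $H_\epb\circ F_{1,\ep}=F_{2,\ep}\circ H_\ep$ extends analytically to complex $\ep$.

As above, $H_\ep$ sends $U_{1,\ep}^\pm$, built with a larger $R$, into $U_{2,\ep}^\pm$. By uniqueness, $\Phi_{2,\ep}^\pm\circ H_\ep=\Phi_{1,\ep}^\pm+C^\pm(\ep)$. Evaluation at a point shows that $C^\pm$ is regular, and \eqref{e:fatou} shows that it is real. Hence $\Psi_{2,\ep}\circ T_{C^+}=T_{C^-}\circ\Psi_{1,\ep}$.
\end{proof}

We can therefore define the moduli of a generic unfolding through any of its prepared forms.

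\section{Conjugacy for a Negative Parameter}\label{s:neg}

In this section $\ep<0$, so that $\alpha=\pi/\sqrt{|\ep|}$ is real, and we drop the index $\ep$. We work on a vertical strip with two disks removed:
$$V=\{Z\mid-1<\Re Z<\alpha+1,\ d(Z)>S\}.$$
The constant $S$ is large compared with $R$, and $\ep$ is then taken small. Constants in $O(\cdot)$ depend neither on $S$ nor on $\ep$.

\subsection{An Estimate}
The following argument is due to Shishikura \cite{S}.

\begin{lem}\label{l:est}
Let $Z\in V$ and $\Phi=\Phi^-$. Then $D(Z,10)\subset U^-$, we have $|\Phi'-1|\le\frac12$ on this disk, and
$$\Phi'(Z)=1+b\,p(Z)+O(d(Z)^{-2}).$$
\end{lem}
\begin{proof}
We may assume $|G^{\pm1}-T_{\pm1}|\le\frac14$ outside the holes. The region
$$Q=\{2R-|\Im Z|<\Re Z<\alpha-2R+|\Im Z|\}$$
avoids the holes. The orbit of a point of $Q$ reaches the strip along $\ell^-$, forward or backward, without leaving $Q$. So $Q\subset U^-$.

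Put $d=d(Z)$. For large $S$ we have $D(Z,d/2)\subset Q$, so $\Phi$ is injective on this disk. Write $v$ for the function $G-\id$. On $D(Z,d/4)$, Koebe's distortion theorem gives
$$1=\Phi\circ G-\Phi=\Phi'\,v\,(1+O(1/d)),\qquad\text{so}\qquad\Phi'=1/v+O(1/d).$$
This proves the bound on $\Phi'-1$. Since $v'=O(d^{-2})$ by \eqref{e:decay}, Cauchy's inequality now gives $\Phi''=O(d^{-2})$ on $D(Z,d/8)$. By Taylor's formula, $1=\Phi'(Z)v(Z)+O(d^{-2})$. We conclude with \eqref{e:prep} and \eqref{e:decay}.
\end{proof}

\subsection{Construction of the Conjugacy}

\begin{prop}\label{p:glue}
Let $f_{1,\ep}$ and $f_{2,\ep}$ be prepared. There is $r>0$ with the following property. Suppose that, for one sufficiently small $\ep<0$,
\begin{equation}\label{e:same}
b_1(\ep)=b_2(\ep)\quad\text{and}\quad\Psi_{2,\ep}=T_{C^-}\circ\Psi_{1,\ep}\circ T_{-C^+}\quad\text{for some }C^\pm\in\R.
\end{equation}
Then there is a holomorphic function $s$ on $D(0,r)$, with $|s|\le10$, such that $h(z)=Y_\ep^{s(z)}(z)$ satisfies $h\circ f_{1,\ep}=f_{2,\ep}\circ h$ on $D(0,r/2)$.
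\end{prop}
\begin{proof}
Adding $C^\pm$ to $\Phi_1^\pm$, we may assume $\Psi_1=\Psi_2=\Psi$. Put $\Phi_j=\Phi_j^-$ and $u=\Phi_1-\Phi_2$.

\medskip\noindent\textbf{The conjugacy on $V$.}
By Lemma~\ref{l:est}, $u'=O(d^{-2})$ on $V$. The integral of $|u'|$ along a vertical half-line in $V$ directed away from the real axis is thus $O(1/S)$. Its integral across $V$ at height $y$ tends to $0$ as $|y|\to\infty$. Hence $u$ has a limit at each end of $V$, and $|u-u(\alpha/2)|\le1$ on $V$ if $S$ is large.

At the real point $Z=\alpha/2$, equation \eqref{e:fatou} reads
$$\Phi_j(F_j(Z))-\Phi_j(Z)=\tfrac12-2i\Im\Phi_j(Z).$$
The left side has modulus at most $\frac32$, so $|\Im u(\alpha/2)|\le\frac32$. Adding the same integer to $\Phi_1^+$ and $\Phi_1^-$ does not change $\Psi_1$, so we may also assume $|\Re u(\alpha/2)|\le\frac12$. Then $|u|\le3$ on $V$.

By Lemma~\ref{l:est}, $\Phi_2(D(Z,10))$ contains $D(\Phi_2(Z),5)$. Thus $H=\Phi_2^{-1}\circ\Phi_1$ is defined on $V$, and $|H-\id|<10$. By \eqref{e:fatou}, $H\circ F_1=F_2\circ H$.

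\medskip\noindent\textbf{The conjugacy commutes with $T_\alpha$.}
No hole lies between $\ell^-$ and $\ell^++\alpha$, so $U_j^++\alpha=U_j^-$. By uniqueness, $\Phi_j^+(Z)=\Phi_j(Z+\alpha)+L_j$ for some constant $L_j$. For $|\Re Z|<11$ and large $\Im Z$, we therefore have
\begin{equation}\label{e:return}
\Phi_j(Z)=\Psi\big(\Phi_j(Z+\alpha)+L_j\big).
\end{equation}
Let $c_0$ be the limit of $\Psi-\id$. Then $\Phi_j(iy)-\Phi_j(iy+\alpha)\to L_j+c_0$ as $y\to+\infty$. Subtracting, we find
$$L_1-L_2=\lim_{y\to+\infty}\big(u(iy)-u(iy+\alpha)\big)=0.$$
For $|\Re Z|<1$ and large $\Im Z$, equation \eqref{e:return} now gives
$$\Phi_2\big(H(Z+\alpha)-\alpha\big)=\Psi\big(\Phi_1(Z+\alpha)+L_1\big)=\Phi_1(Z)=\Phi_2(H(Z)).$$
So $H(Z+\alpha)=H(Z)+\alpha$ on the upper component of $V\cap(V-\alpha)$. The maps $F_j$ commute with $T_\alpha$, and $F_1$ sends an open part of this component into the lower one. Since $H\circ F_1=F_2\circ H$, the identity holds on the lower component too.

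\medskip\noindent\textbf{Return to the disk.}
It follows that $H(Z)=Z+s(p(Z))$, with $s$ holomorphic on $p(V)$ and $|s|<10$. Let $r=1/(2S)$. For small $\ep$ we have $|p|\ge r$ on $\{d\le S\}$, so $p(V)$ contains $D(0,r)\setminus\{\pm\sqrt\ep\}$. Being bounded, $s$ extends to $\pm\sqrt\ep$. The map $h$ satisfies $h\circ p=p\circ H$, and hence conjugates $f_1$ to $f_2$.
\end{proof}

\section{Analytic Dependence on the Parameter}\label{s:dep}

\subsection{Statement and Notation}
In this section the unfoldings need not be generic or prepared.

\begin{theo}[Analytic Dependence]\label{th:rigid}
Let $f_{1,\ep}$ and $f_{2,\ep}$ be unfoldings, and let $\ep_n\to0$ be nonzero real numbers. Suppose that, on a fixed disk centered at $0$, holomorphic maps $\chi_n$ satisfy $\chi_n\circ f_{1,\ep_n}=f_{2,\ep_n}\circ\chi_n$ and converge uniformly to a map $\chi$ with $\chi(0)=0$ and $\chi'(0)\neq0$. Then there is a holomorphic family $h_\ep$, with $h_0=\chi$, such that $h_\ep\circ f_{1,\ep}=f_{2,\ep}\circ h_\ep$ for all small real $\ep$.
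\end{theo}

Conjugating $f_{2,\ep}$ by $\chi$, we may assume that $\chi=\id$. Then $f_{1,0}=f_{2,0}$, and we write $g=g_{1,0}=g_{2,0}$.

Let $\ep$ be small and complex, and let $h$ be holomorphic and close to the identity on a disk centered at $0$. We call $h$ an \emph{$\ep$-conjugacy} if $h\circ g_{1,\ep}=g_{2,\ep}\circ h$ near $0$. For any such pair $(\ep,h)$, conjugacy or not, put
$$h^*=f_{2,\ep}\circ h\circ f_{1,\ep}^{-1},\qquad \nu(\ep,h)=[z^2]h+\ol{[z^2]h^*}.$$
The function $\nu$ is holomorphic in $(\ep,h)$.

Suppose that $h$ is an $\ep$-conjugacy. Since $f_{j,\ep}$ conjugates $g_{j,\ep}$ to $g_{j,\epb}$, the map $h^*$ is an $\epb$-conjugacy. Applying the star again, at $\epb$, gives $g_{2,\ep}\circ h\circ g_{1,\ep}^{-1}=h$. Therefore
\begin{equation}\label{e:nu}
\nu(\epb,h^*)=\ol{\nu(\ep,h)}.
\end{equation}
For real $\ep$, the equation $h^*=h$ says that $h$ conjugates $f_{1,\ep}$ to $f_{2,\ep}$.

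\subsection{Reduction to Two Parameters}

\begin{lem}\label{l:circle}
If $z\ne0$ is small, then $|g(z)|<|z|$ or $|g^{-1}(z)|<|z|$.
\end{lem}
\begin{proof}
From $g(z)=z+z^2+az^3+\cdots$ we get $g^{-1}(z)=z-z^2+(2-a)z^3+\cdots$. Hence
$$\frac{g^{\pm1}(z)}z=1\pm z+O(z^2),\qquad\frac{g(z)}z\cdot\frac{g^{-1}(z)}z=1+z^2+O(z^3).$$
If $|\Re z|\ge|z|/2$, use the first formula. Otherwise $\Re(z^2)<-|z|^2/2$, and the product in the second formula has modulus less than $1$.
\end{proof}

\begin{prop}\label{p:two}
For every small $r>0$ there is a holomorphic family $\Theta_{\ep,c}$, with $(\ep,c)\in(\C^2,0)$, such that:
\begin{enumerate}
\item $\Theta_{0,0}=\id$ and $\nu(\ep,\Theta_{\ep,c})=c$;
\item if $\ep$ is small enough, then every $\ep$-conjugacy $h$ that is holomorphic on $D(0,2r)$, and close enough to the identity there, equals $\Theta_{\ep,\nu(\ep,h)}$.
\end{enumerate}
\end{prop}
\begin{proof}
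By Lemma~\ref{l:circle} and compactness, there are radii $r_0<r_1<r$ and a partition of the circle $|\zeta|=r$ into Borel sets $\Gamma_\pm$ such that $|g^{\pm1}|\le r_0$ on $\Gamma_\pm$. Let $E$ be the Banach space of power series with finite norm $\|h\|=\sum_k|[z^k]h|\,r_1^k$. On a small ball around $(0,\id)$ in $\C\times E$, define the holomorphic functions
\begin{align*}
A_k(\ep,h)&=\frac1{2\pi i}\sum_\pm\int_{\Gamma_\pm}\big(g_{2,\ep}^{\mp1}\circ h\circ g_{1,\ep}^{\pm1}\big)(\zeta)\,\frac{d\zeta}{\zeta^{k+1}},\\
B_k(\ep,h)&=[z^{k+1}]\big(h\circ g_{1,\ep}-g_{2,\ep}\circ h\big)\quad(k\neq2),\qquad B_2=\nu.
\end{align*}
The compositions in $A_k$ use only the values of $h$ in $D(0,r_1)$. They are bounded by $1$, so $|A_k|\le r^{-k}$. For $N\geq3$, we can thus define a holomorphic map with values in $E$ by
$$M(\ep,h)=\sum_{k<N}B_k(\ep,h)\,z^k+\sum_{k\ge N}\big([z^k]h-A_k(\ep,h)\big)z^k.$$

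Let $h$ be as in point 2. It is close to $\id$ in $E$, and the conjugacy equation holds on $D(0,3r/2)$ by analytic continuation. The compositions in $A_k$ are then equal to $h(\zeta)$, so $A_k(\ep,h)=[z^k]h$ by Cauchy's formula. Also $B_k(\ep,h)=0$ for $k\ne2$. Hence
\begin{equation}\label{e:M}
M(\ep,h)=\nu(\ep,h)\,z^2.
\end{equation}
In particular $M(0,\id)=0$.

We claim that $\partial_hM(0,\id)$ is invertible for large $N$. Let $u=\sum u_jz^j$. For $k\neq2$, the differential of $B_k$ is $u\mapsto[z^{k+1}](u\circ g-g'u)$. Since
$$g(z)^j-g'(z)z^j=(j-2)z^{j+1}+O(z^{j+2}),$$
this is $(k-2)u_k$ plus a combination of $u_0,\dots,u_{k-1}$. The differential of $\nu$ is $2u_2$ when $u=O(z^2)$, so in general it is $2u_2$ plus a combination of $u_0$ and $u_1$. The first $N$ components of $\partial_hM(0,\id)$ thus form an invertible triangular system in $u_0,\dots,u_{N-1}$.

Next, $\sum_{k\ge N}A_kz^k$ has norm at most $\sum_{k\ge N}(r_1/r)^k$ on a ball that does not depend on $N$. By Cauchy's inequality, its differential at $(0,\id)$ has norm less than $1$ for large $N$. So $\partial_hM(0,\id)$ also restricts to an automorphism of the subspace of series divisible by $z^N$. This proves the claim.

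By the implicit function theorem, the equation $M(\ep,h)=cz^2$ has a unique solution $h=\Theta_{\ep,c}$ near $\id$, holomorphic in $(\ep,c)$. Its coefficient of $z^2$ gives point 1, and \eqref{e:M} gives point 2.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid}}
For an integer $m\geq1$, a \emph{solution over $t^m$} is a holomorphic family $k_t$ of $t^m$-conjugacies with $k_0=\id$. For every small $r$, Proposition~\ref{p:two} gives
$$k_t=\Theta_{t^m,c(t)},\qquad\text{where }c(t)=\nu(t^m,k_t).$$
So a solution is determined by the holomorphic germ $c(t)$. Moreover $\tilde k_t=(k_{\ol t})^*$ is again a solution over $t^m$, and by \eqref{e:nu} its germ is $\ol{c(\ol t)}$. We have to find a solution over $t$ with $\tilde k=k$.

\medskip\noindent\textbf{First case: for some small $r$, every $\Theta_{\ep,c}$ is an $\ep$-conjugacy.}
Take $k_t=\Theta_{t,0}$. Both $k$ and $\tilde k$ have $c\equiv0$, so they are equal.

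\medskip\noindent\textbf{Second case: this holds for no small $r$.}
For every small $r$, some Taylor coefficient $\varphi(\ep,c)$ of
$$\Theta_{\ep,c}\circ g_{1,\ep}-g_{2,\ep}\circ\Theta_{\ep,c}$$
is then a nonzero holomorphic germ.

We first show that there is at most one solution over $t^m$. If $k$ and $l$ were two distinct ones, we would have $k_t^{-1}\circ l_t=\id+t^qu+O(t^{q+1})$ with $q\ge1$ and $u\not\equiv0$. The families
$$k_t\circ(k_t^{-1}\circ l_t)^{\circ j}=k_t+j\,t^qu+O(t^{q+1}),\qquad j=0,1,2,\dots,$$
would be pairwise distinct solutions. There is one small $r$ such that each of them is defined on $D(0,2r)$ for small $t$ and tends to $\id$ there as $t\to0$. For this $r$, their germs $c_j(t)$ are distinct and satisfy $c_j(0)=0$ and $\varphi(t^m,c_j(t))=0$. The nonzero germ $\varphi(t^m,c)$ would then have infinitely many distinct prime factors $c-c_j(t)$, which is impossible.

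We now construct a solution. Choose $r$ so that $\chi_n\to\id$ uniformly on $D(0,2r)$. For large $n$, $\chi_n$ is an $\ep_n$-conjugacy. Hence $\chi_n=\Theta_{\ep_n,a_n}$ with $a_n\to0$ and $\varphi(\ep_n,a_n)=0$. Infinitely many of the points $(\ep_n,a_n)$ lie on one branch of the curve $\varphi=0$, and this branch is not $\{\ep=0\}$. By Puiseux's theorem it has a parametrization $(t^m,c(t))$, with $c$ holomorphic and $c(0)=0$. The family $k_t=\Theta_{t^m,c(t)}$ satisfies the conjugacy equation for a sequence of nonzero values of $t$ tending to $0$. By the identity theorem, it is a solution over $t^m$.

The families $\tilde k_t$ and $k_{\omega t}$, where $\omega^m=1$, are also solutions over $t^m$. By uniqueness they all equal $k_t$. Thus $k_t=h_{t^m}$, where $h$ is a solution over $t$ with $\tilde h=h$.\qed

\section{Strong Classification}\label{s:class}

\subsection{The Classification Theorem}
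The equivalence of the first three conditions below is the theorem of Godin and Rousseau.

\begin{theo}[Strong Classification]\label{th:main}
For two generic unfoldings of antiholomorphic parabolic germs of codimension~1, the following conditions are equivalent:
\begin{enumerate}
\item[(1)] they are strongly equivalent;
\item[(2)] their weak moduli coincide;
\item[(3)] their strong moduli coincide;
\item[(4)] their prepared forms satisfy \eqref{e:same} along some sequence $\ep_n\to0$ of negative numbers.
\end{enumerate}
\end{theo}
\begin{proof}
We may assume that the unfoldings are prepared. By Proposition~\ref{p:inv}, (1) implies (2) and (3). Each of these implies (4), by restriction to $\arg\ep=\pi$.

Assume (4). Proposition~\ref{p:glue} gives conjugacies $\chi_n(z)=Y_{\ep_n}^{s_n(z)}(z)$ on a fixed disk, with $|s_n|\le10$. By Montel's theorem we may assume that $s_n$ converges uniformly to a function $s$ on a smaller disk. Then $\chi_n$ converges to $z/(1-zs(z))$, which is tangent to the identity. Theorem~\ref{th:rigid} gives (1).
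\end{proof}

\subsection{Weak Equivalence}
In \cite{GR}, two unfoldings are called \emph{weakly equivalent} if they are conjugate by a family $h_\eta$ whose dependence on the real parameter is analytic for $\eta\neq0$ but only continuous at $\eta=0$. The Weak Classification Theorem of that paper follows from Theorem~\ref{th:main} and the next statement.

\begin{cor}
Weakly equivalent unfoldings are strongly equivalent.
\end{cor}
\begin{proof}
Apply Theorem~\ref{th:rigid} to $f_{1,\eta}$ and $f_{2,\beta(\eta)}$, with $\chi_n=h_{1/n}$.
\end{proof}

\end{document}
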